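\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{computation}[equation]{Computation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[$N_\infty$ operads for $p$-groups with a cyclic maximal subgroup]{Counting $N_\infty$ operads for $p$-groups with a cyclic maximal subgroup}
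\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the homotopy classes of $N_\infty$ operads for every finite $p$-group with a cyclic maximal subgroup. The answer is an explicit polynomial-time recursion for each of the groups $C_{p^n}\times C_p$ and for the modular, dihedral, semidihedral and generalized quaternion groups. We then prove that in the first two families the count is $(n!)^{p-1}(\lambda_p+o(1))^n$, and we evaluate $\lambda_p$ in closed form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $p$ is a prime, $q=p-1$, and $G$ is a group of order $p^{n+1}$ with a cyclic subgroup $C$ of index $p$. If $G$ is not cyclic, then it belongs to one of five families \cite[\S5.4]{gorenstein}: the abelian groups $C_{p^n}\times C_p$, the modular groups $M_{p^{n+1}}$, and, for $p=2$, the dihedral, semidihedral and generalized quaternion groups $D_{2^{n+1}}$, $SD_{2^{n+1}}$ and $Q_{2^{n+1}}$. (We index these groups by their order.)

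The $N_\infty$ operads of Blumberg--Hill \cite{BH} record which norm maps are carried by a homotopy commutative $G$-spectrum. Their homotopy classes are in bijection with certain relations on the subgroups of $G$, called \emph{transfer systems} \cite{bbr,BP,GW,rubincomb}. Counting them is one of the basic problems of homotopical combinatorics.

Exact answers are known for few infinite families of groups; see the accounts in \cite{bases,BS}. Cyclic $p$-groups give the Catalan numbers \cite{bbr}, and $C_p\times C_p$ has $2^{p+2}+p+1$ transfer systems \cite{bao}. Balchin--MacBrough--Ormsby \cite{bmo} found recursions for the groups whose subgroups, up to conjugacy, form a ladder $[1]\times[n]$. These include the dihedral groups of order $2p^n$ for odd $p$, but not for $p=2$. For the non-abelian families above, the size of a minimal generating set of the largest transfer system was computed in \cite{klm,CG}. Individual small groups can be handled directly \cite{rubin} or by general algorithms \cite{bases,BS,LR}. To our knowledge, none of the five families had been enumerated for general $n$. In this paper we enumerate all five.

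The idea that we use comes from \cite{bmo}, where it is attributed to Mike Hill. A transfer system has a least \emph{fibrant} element, it splits into the part above this element and the complementary part, and the splitting becomes a recursion once one counts \emph{stationary} and \emph{extendable} elements. In Section~\ref{sec:split} we put this in equivariant form and specialize it to our groups.

In Section~\ref{sec:abelian} we treat $C_{p^n}\times C_p$. Its subgroup lattice is a ladder with $q$ further elements inside each square. These create a new kind of least fibrant element, and they make the weights in the recursion unbounded. The outcome is the pair of functional equations in Theorem~\ref{thm:abelian}. The modular groups have the same lattice with a nontrivial conjugation action, and they are counted in Section~\ref{sec:modular}.

The three remaining families are the subject of Section~\ref{sec:maxclass}. Here two ladders share their bottom row. The ladders need not split at the same place, so the recursion of \cite{bmo} cannot be run on both at once. We split the common row instead, and follow each ladder with a finer statistic. This leads to Theorem~\ref{thm:maxclass}.

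Finally, in Section~\ref{sec:growth} we extract asymptotics. Theorem~\ref{thm:growth} states that, for fixed $p$, the number of $N_\infty$ operads for $C_{p^n}\times C_p$ or $M_{p^{n+1}}$ is
\[
(n!)^{p-1}\,(\lambda_p+o(1))^n,\qquad
\lambda_p=2\left(\frac{\Gamma(1+3/q)}{\Gamma(1+1/q)\,\Gamma(1+2/q)}\right)^{q}.
\]
For example, $\lambda_2=6$ and $\lambda_3=9/2$. The other three counts interlace and grow only exponentially. We do not determine their rate of growth.

\section{Splitting equivariant transfer systems}\label{sec:split}

A \emph{family} is a set of subgroups which is closed under conjugation and under passing to subgroups.

\begin{defn}
A \emph{transfer system} on a family is a partial order $\to$ which refines inclusion, is invariant under conjugation, and satisfies the following axiom: if $K\to H$ and $X\le H$, then $K\cap X\to X$. We call $K\cap X\to X$ the \emph{restriction} of the arrow $K\to H$ along $X$. The set of transfer systems on the family of all subgroups is denoted $\Tr(G)$.
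\end{defn}

The transfer system generated by a set of arrows is obtained by closing it under conjugation, then under restriction, and then under composition \cite[Theorem A.2]{rubin}. A subgroup $K$ is \emph{fibrant} if $K\to G$. The next two statements are the equivariant form of \cite[\S2]{bmo}.

\begin{lemma}\label{lem:pivot}
Every transfer system for $G$ has a least fibrant subgroup $N$. It is normal, and if $K\to H$ with $N\le H$, then $N\le K$.
\end{lemma}

\begin{proof}
If $K$ and $K'$ are fibrant, then $K\cap K'\to K'\to G$. Hence the intersection $N$ of all fibrant subgroups is fibrant, and it is normal by conjugation invariance. If $K\to H$ and $N\le H$, then $K\cap N\to N\to G$, so $K\cap N=N$.
\end{proof}

We call $N$ the \emph{pivot}.

\begin{theorem}\label{thm:split}
Let $N$ be normal in $G$. The transfer systems with pivot $N$ correspond bijectively to the pairs $(\RR_1,\RR_2)$ such that
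\begin{itemize}
\item $\RR_2$ is a transfer system for $G/N$ with trivial pivot, viewed as a relation on the subgroups containing $N$;
\item $\RR_1$ is a transfer system on the subgroups not containing $N$, and it includes all restrictions of arrows of $\RR_2$ along such subgroups.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pivot}, no arrow joins the two sets of subgroups, so a system with pivot $N$ is the disjoint union of such a pair. Conversely, the disjoint union is transitive and conjugation invariant. The last condition is exactly what remains of the restriction axiom.
\end{proof}

We now bring in the cyclic subgroup $C$. Write $1=c_0<c_1<\dots<c_n=C$ for its subgroups, all of which are normal in $G$. A subgroup $H$ has \emph{level} $i$ if $H\cap C=c_i$, and it is \emph{outer} if $H\not\le C$. For outer $H$, we call $H\cap C\to H$ the \emph{vertical} at $H$.

\begin{lemma}\label{lem:tree}
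An outer subgroup $H$ of level $i$ lies in exactly one subgroup of each level $j\ge i$, namely $Hc_j$. Incomparable subgroups of levels $i$ and $j$ intersect in $c_{\min(i,j)}$.
\end{lemma}

\begin{proof}
An outer subgroup of level $j$ has order $p^{j+1}$, as does $Hc_j$. This gives the first claim. It follows that two subgroups with outer intersection are comparable, which gives the second.
\end{proof}

\begin{prop}\label{prop:spine}
Let $1\le b\le n$. The transfer systems with pivot $c_b$ correspond to the pairs consisting of a transfer system on the subgroups of level less than $b$ which contains all of their verticals, and a transfer system for $G/c_b$ with trivial pivot.
\end{prop}

\begin{proof}
If $K\ge c_b$ and $X$ has level less than $b$, then $K\cap X$ is $X$ or $X\cap C$. Thus the non-identity restrictions in Theorem~\ref{thm:split} are verticals. Each of these verticals does occur, as a restriction of $c_b\to G$.
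\end{proof}

This reduces the pivots inside $C$ to the trivial one. Following \cite{bmo}, we call a member $H_j$ of a chain of subgroups $H_0<\dots<H_m$ \emph{stationary} if there is no arrow $H_i\to H_l$ with $i\le j<l$.

\begin{prop}\label{prop:cone}
Let $n\ge1$. A transfer system with trivial pivot is the same thing as a transfer system $\RR'$ for $G/c_1$, together with a conjugation invariant choice of a number $\rho(H)$ for each outer subgroup $H$ of level $0$. The allowed values are $0$ and those $j\ge1$ for which $Hc_j$ is stationary in $Hc_1<\dots<Hc_n$.

If this chain has $k$ stationary members, then the $k+1$ choices of $\rho(H)$ give the chain $H<Hc_1<\dots<Hc_n$ exactly $1,2,\dots,k+1$ stationary members, each number occurring once.
\end{prop}

\begin{proof}
The pivot is trivial exactly when $1\to X$ for all $X$. The other subgroups not containing $c_1$ are the outer subgroups $H$ of level $0$, and they have order $p$. By restriction, the arrows leaving $H$ are $H\to Hc_j$ for $0\le j\le\rho(H)$, for some $\rho(H)$.

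Take any $\RR'$ and any invariant choice of numbers $\rho(H)$. Every restriction of an arrow leaving $H$ is again such an arrow, or an identity, or has trivial source. Every restriction along $H$ is an identity or has trivial source. So the restriction axiom holds. Transitivity says that $1\le i\le\rho(H)$ and $Hc_i\to Hc_l$ imply $l\le\rho(H)$, which is the stated condition. Finally, the stationary members of the longer chain are $Hc_{\rho(H)}$ and the stationary members above it.
\end{proof}

We also need to be able to add a cyclic subgroup at the top of a family.

\begin{lemma}\label{lem:tip}
Let $Z$ be a cyclic normal subgroup which is maximal in a family, and whose maximal subgroup is $c_m$. Take a transfer system on the rest of the family, in which $\ell$ subgroups $X$ satisfy $X\to c_m$. It has $\ell+1$ extensions to the whole family. The number of $X$ with $X\to Z$ takes each of the values $1,\dots,\ell+1$ in exactly one extension, and exactly one extension has $c_m\to Z$.
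\end{lemma}

\begin{proof}
One extension has no non-identity arrow into $Z$. In any other there is a largest $c_i<Z$ with $c_i\to Z$. Restriction gives $c_i\to c_m$, and we have $c_j\to Z$ if and only if $c_j\to c_i$. Conversely, this rule defines an extension for each $c_i$ with $c_i\to c_m$, because the proper restrictions of $c_j\to Z$ are restrictions of $c_j\to c_m$. If $c_i$ is the $h$-th smallest of the $\ell$ subgroups, then $h$ proper subgroups of $Z$ have an arrow to $Z$.
\end{proof}

\section{Enumerating transfer systems for $C_{p^n}\times C_p$}\label{sec:abelian}

Let $G=C\times C_p$ with $n\ge0$, and put $a_i=c_i\times C_p$. For $i<n$, the outer subgroups of level $i$ correspond to the $p$ homomorphisms $C_p\to C/c_i$, and they all lie in $a_{i+1}$. One of them is $a_i$, and we call the other $q$ the \emph{leaves} of level $i$. By Lemma~\ref{lem:tree}, a leaf contains no smaller outer subgroup. It is therefore cyclic, with maximal subgroup $c_i$. Here is the lattice for $p=3$ and $n=3$, with the leaves in white.
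\[
\begin{tikzpicture}[xscale=2,yscale=1.4,
 b/.style={circle,fill,inner sep=1.5pt},
 w/.style={circle,draw,fill=white,inner sep=1.5pt}]
\draw (0,0)--(3,0) (0,1)--(3,1);
\foreach \i in {0,1,2}{
 \draw (\i,0)--(\i+0.35,0.65)--(\i+1,1) (\i,0)--(\i+0.65,0.35)--(\i+1,1);
 \node[w] at (\i+0.35,0.65) {}; \node[w] at (\i+0.65,0.35) {};}
\foreach \i in {0,1,2,3}{
 \draw (\i,0)--(\i,1);
 \node[b,label=below:$c_{\i}$] at (\i,0) {};
 \node[b,label=above:$a_{\i}$] at (\i,1) {};}
\end{tikzpicture}
\]

\begin{defn}
A transfer system for $G$ has \emph{weight} $x^ky^\ell$ if $k$ members of $a_0<\dots<a_n$ are stationary and $\ell$ of the $c_i$ are \emph{extendable}, meaning that $c_i\to c_n$. It is \emph{full} if $c_n\to a_n$, and \emph{empty} if $c_0\not\to a_0$. We write $A_n$, $F_n$ and $E_n$ for the sums of the weights of all, of the full, and of the empty transfer systems, and we set $A_{-1}=F_{-1}=E_{-1}=1$.
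\end{defn}

A full system contains every vertical. In an empty system, every arrow into some $a_j$ starts at some $a_i$, as one sees by restricting along $a_0$. We will use the linear operators
\begin{align*}
\sL(x^ky^\ell)&=(k+1)^q\,(x+\dots+x^{k+1})\,y^{\ell+1},\\
\sR(x^ky^\ell)&=(\ell+1)^q\,x^{k+1}\,(y+\dots+y^{\ell+1}).
\end{align*}
We sort the transfer systems by their pivot, starting with the two extreme cases.

\begin{prop}\label{prop:ends}
The systems with pivot $c_0$ have total weight $\sL A_{n-1}$, and the full ones among them have total weight $\sL F_{n-1}$. The systems with pivot $a_n$ have total weight $\sR A_{n-1}$, and the empty ones among them have total weight $\sR E_{n-1}$.
\end{prop}

\begin{proof}
For $n=0$ each of the four sums is $xy$. Let $n\ge1$.

For the pivot $c_0$, apply Proposition~\ref{prop:cone} to a system $\RR'$ of weight $x^ky^\ell$. Each leaf of level $0$ has $k+1$ choices, which do not affect the weight. The choice at $a_0$ gives the factor $x+\dots+x^{k+1}$, and $c_0$ is a new extendable element. The result is full if and only if $\RR'$ is.

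A system with pivot $a_n$ is a system on the proper subgroups of $G$. These are the subgroups of $a_{n-1}$, together with $c_n$ and the $q$ leaves of level $n-1$. Start from a system $\RR'$ for $a_{n-1}$ of weight $x^ky^\ell$, and apply Lemma~\ref{lem:tip} to each of the $p$ remaining subgroups. The leaves give the factor $(\ell+1)^q$, the choice at $c_n$ gives $y+\dots+y^{\ell+1}$, and $a_n$ is a new stationary element. The result is empty if and only if $\RR'$ is.
\end{proof}

Any other pivot lies strictly between $c_b$ and $a_{b+1}$ for a unique $0\le b<n$. It is then $c_{b+1}$, $a_b$, or a leaf of level $b$. The intervals $I'=[c_0,a_b]$ and $I''=[c_{b+1},a_n]$ are the subgroup lattices of $C_{p^b}\times C_p$ and $C_{p^{n-b-1}}\times C_p$. Between them they contain everything except the leaves of level $b$.

\begin{prop}\label{prop:middle}
Let $c_b<N<a_{b+1}$. Passing to $I'$ and $I''$ is a bijection from the transfer systems with pivot $N$ to the pairs $(\RR',\RR'')$ described in the table. The last column gives the weight of the system when $\RR'$ and $\RR''$ have weights $x^{k'}y^{\ell'}$ and $x^{k''}y^{\ell''}$.
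\[
\begin{array}{c|c|c|c}
N&\RR'&\RR''&\text{weight}\\\hline
c_{b+1}&\text{full}&\text{pivot }c_{b+1}&x^{k'+k''}y^{\ell''}\\
a_b&\text{pivot }a_b&\text{empty}&x^{k'}y^{\ell'+\ell''}\\
\text{a leaf}&\text{full}&\text{empty}&x^{k'+k''}y^{\ell'+\ell''}
\end{array}
\]
\end{prop}

\begin{proof}
For $N=c_{b+1}$ we use Proposition~\ref{prop:spine}. A system on the subgroups of level at most $b$ with all verticals is a full system on $I'$, extended in the unique way given by Lemma~\ref{lem:tip}. No arrow joins $I'$ to $I''$, which gives the weight.

Now let $N$ be outer, so that the subgroups containing it are $N,a_{b+1},\dots,a_n$. By Lemma~\ref{lem:tree}, the non-identity restrictions of $N\to G$ are
\begin{enumerate}
\item[(i)] $N\to a_j$ for $j>b$;
\item[(ii)] $c_b\to X$ for each $X\notin I'$ not containing $N$;
\item[(iii)] the verticals in $I'$, if $N$ is a leaf.
\end{enumerate}
Each $X$ in (ii) is a leaf or a subgroup of $C$, so its proper subgroups lie in $C$.

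Suppose that a system has pivot $N$. The conditions in the table follow from Lemma~\ref{lem:pivot} and (iii). Let $K<X$ be a pair which lies in neither $I'$ nor $I''$, so that $X\notin I'$ and $K\not\ge c_{b+1}$. If $X\ge N$, then $K\to X$ holds exactly when $K=N$, by Lemma~\ref{lem:pivot} and (i). Otherwise $K\le c_b$, and by (ii) we have $K\to X$ exactly when $K\to c_b$. The system is therefore determined by $(\RR',\RR'')$.

Conversely, take a pair as in the table, and let $\RR$ be generated by $\RR'$, $\RR''$ and $N\to G$. Since $\RR''$ is empty, each of its non-identity arrows either has the form $a_i\to a_j$ with $i>b$, or ends at a leaf or a subgroup of $C$. In both cases its restrictions along subgroups of level at most $b$ are identities. The arrows (iii) already lie in $\RR'$. Hence $\RR$ consists of the composites of arrows of $\RR'$, arrows of $\RR''$, and arrows of types (i) and (ii). The last two types lie in neither interval, so $\RR$ induces $\RR'$ on $I'$ and $\RR''$ on $I''$. None of these arrows enters the set of subgroups containing $N$ from outside, so $N$ is the pivot of $\RR$.

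It remains to find the weight. As $c_b\to c_n$, the extendable elements are those of $\RR'$ and of $\RR''$. If $N$ is a leaf, the same holds for the stationary elements. If $N=a_b$, then $a_b\to a_n$, so the stationary elements are those of $\RR'$ with $a_b$ replaced by $a_n$.
\end{proof}

Put $A=\sum_{n\ge-1}A_nt^{n+1}$, and define $F$ and $E$ in the same way. We suppress $t$ from the notation, so that $F(x,1)$ denotes the specialization $y=1$.

\begin{theorem}\label{thm:abelian}
We have $E(x,y)=F(y,x)$. The series $F$ and $A$ are determined by
\begin{align*}
F&=1+t\,F(x,1)\,\sL F,\\
A&=1+t\,F(x,1)\,\sL A+t\,E(1,y)\,\sR A+q\,(F-1)(E-1).
\end{align*}
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:ends} and~\ref{prop:middle}, the last three terms of the second equation count the systems whose pivot is some $c_b$, some $a_b$, and a leaf, respectively.

In a full system $c_n$ is fibrant, so the pivot lies in $C$. A system with pivot $c_{b+1}$ is full if and only if $\RR''$ is. This gives the first equation.

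The pivot of an empty system contains $a_0$, so it is some $a_b$. A system with pivot $a_b$ is empty if and only if $\RR'$ is. Hence
\begin{equation}\label{eq:E}
E=1+t\,E(1,y)\,\sR E.
\end{equation}
This is the first equation with $x$ and $y$ exchanged. Each equation determines its solution one power of $t$ at a time, so $E(x,y)=F(y,x)$.
\end{proof}

\begin{corollary}
Up to homotopy, there are $A_n(1,1)$ many $N_\infty$ operads for $C_{p^n}\times C_p$.
\end{corollary}

Since $A_n$ has at most $(n+1)^2$ terms, it is obtained with a number of arithmetic operations polynomial in $n$. On setting $q=0$ the leaves disappear, and we recover the count for $[1]\times[n]$ in \cite{bmo}.

\begin{computation}
We find $A_0=2xy$ and
\[
A_1=(2^p+1)(xy^2+x^2y)+(2^{p+1}+p-1)\,x^2y^2,
\]
in agreement with the value $2^{p+2}+p+1$ of \cite{bao}. The next step gives
\[
|\Tr(C_{p^2}\times C_p)|=6^{p+1}+2\cdot4^p+2p\cdot3^p+(2p+6)\,2^p+2p.
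\]
For $p=2$ and $0\le n\le4$ the counts are $2$, $19$, $328$, $8105$, $258372$.
\end{computation}

\section{Enumerating transfer systems for $M_{p^{n+1}}$}\label{sec:modular}

Let $n\ge2$, with $n\ge3$ if $p=2$, and let
\[
G=M_{p^{n+1}}=\langle\sigma,\tau\mid\sigma^{p^n}=\tau^p=1,\ \tau\sigma\tau^{-1}=\sigma^{1+p^{n-1}}\rangle,
\qquad C=\langle\sigma\rangle.
\]
Then $G/c_1\cong C_{p^{n-1}}\times C_p$, and the elements of order dividing $p$ form the subgroup $\langle c_1,\tau\rangle\cong C_p\times C_p$; see \cite[\S5.4]{gorenstein}. So the subgroup lattice is the one of Section~\ref{sec:abelian}. Conjugation permutes the $p$ outer subgroups of level $0$ transitively and fixes every other subgroup.

Call a transfer system for $C_{p^n}\times C_p$ \emph{symmetric} if it is invariant under all permutations of the outer subgroups of level $0$. An arrow involves at most one of these subgroups, so $\Tr(M_{p^{n+1}})$ is the set of symmetric systems.

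For any $n\ge0$, let $\widetilde A_n$ be the total weight of the symmetric systems. Let $\widetilde F_n$ and $\widetilde T_n$ be the total weights of those which are moreover full, or have pivot $a_n$, respectively. Let $\sL_0$ and $\sR_0$ be the operators $\sL$ and $\sR$ without the factors $(k+1)^q$ and $(\ell+1)^q$.

\begin{theorem}\label{thm:modular}
We have $\widetilde F_0=xy$, $\widetilde T_1=\sR_0A_0$, and $\widetilde T_n=\sR\widetilde A_{n-1}$ for $n\ge2$. For $n\ge1$,
\begin{align*}
\widetilde F_n&=\sL_0F_{n-1}+\sum_{b=0}^{n-1}\widetilde F_b(x,1)\,\sL F_{n-b-2},\\
\widetilde A_n&=\sL_0A_{n-1}+\widetilde T_n+\sum_{b=0}^{n-1}\widetilde F_b(x,1)\,\sL A_{n-b-2}
 +\sum_{b=1}^{n-1}\bigl(\widetilde T_b\,E_{n-b-1}(1,y)+q\,\widetilde F_b\,E_{n-b-1}\bigr).
\end{align*}
\end{theorem}

\begin{proof}
We go through the cases of Section~\ref{sec:abelian}. With pivot $c_0$, symmetry says that the leaves of level $0$ make the same choice as $a_0$, which replaces $\sL$ by $\sL_0$. The same happens to $\sR$ when $n=1$ and the pivot is $a_1$. When $n\ge2$ and the pivot is $a_n$, the system is symmetric if and only if its part below $a_{n-1}$ is.

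An outer subgroup of level $0$ cannot be the pivot of a symmetric system. For each remaining pivot in Proposition~\ref{prop:middle}, no arrow goes from an outer subgroup of level $0$ to a subgroup of level greater than $b$, or to a leaf of level $b$ other than itself. If $b\ge1$, the system is therefore symmetric if and only if $\RR'$ is. If $b=0$, the pivot is $c_1$, all verticals of level $0$ are present, and symmetry is automatic. Summing over the pivots gives the formulas.
\end{proof}

\begin{corollary}
Up to homotopy, there are $\widetilde A_n(1,1)$ many $N_\infty$ operads for $M_{p^{n+1}}$.
\end{corollary}

\begin{computation}
For odd $p$ we obtain $|\Tr(M_{p^3})|=2\cdot3^{p+1}+2^{p+4}+6p+6$. For $p=2$ the first value is $|\Tr(M_{16})|=2897$.
\end{computation}

\section{Enumerating transfer systems for $2$-groups of maximal class}\label{sec:maxclass}

We first take $G=\langle\sigma,\tau\rangle$ to be dihedral of order $2^{n+1}$, with $C=\langle\sigma\rangle$. We allow $n=0$ and $n=1$. The outer subgroups of level $i$ are the $\langle c_i,\sigma^j\tau\rangle$, with $j$ taken modulo $2^{n-i}$. For $i<n$ they form two conjugacy classes, according to the parity of $j$, with representatives
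\[
a_i=\langle c_i,\tau\rangle,\qquad a_i'=\langle c_i,\sigma\tau\rangle.
\]
Also $a_n=a_n'=G$. The $c_i$ and $a_i$ form one ladder, and the $c_i$ and $a'_i$ form another. By Lemma~\ref{lem:tree}, every chain of subgroups is conjugate to a chain in one of them.

\begin{defn}
Let $I$ be an interval of integers. A \emph{page} on $I$ is a transfer system on the lattice $[1]\times I$, with bottom row $(c_i)$ and top row $(a_i)$, which satisfies
\begin{equation}\label{eq:lift}
a_i\to a_j\text{ with }i<j\quad\text{implies}\quad c_i\to a_i.
\end{equation}
A \emph{book} on $I$ is an ordered pair of pages which agree on the bottom row.
\end{defn}

Pages are the liftable transfer systems of \cite{bmo,bmolift}.

\begin{lemma}\label{lem:book}
Let $m<n$. Passing to the two ladders is a bijection from the transfer systems on the subgroups of level at most $m$ to the books on $[0,m]$.
\end{lemma}

\begin{proof}
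A conjugation invariant relation refining inclusion is the same as a pair of relations on the ladders which agree on the bottom row. Transitivity can be tested on the ladders. So can the restriction of $K\to H$ along $X$, unless $K$ and $X$ are outer and incomparable. In that case we may assume that the arrow is $a_i\to a_j$ with $i<j$. If $X$ has level $l$, the axiom asks for $c_{\min(i,l)}\to X$, which is conjugate to $c_{\min(i,l)}\to a_l$. The case $l=i$ does occur, with $X=\langle c_i,g\tau\rangle$ for $g\in c_j\smallsetminus c_i$, and it is \eqref{eq:lift}. The cases $l<i$ and $l>i$ follow from it, by restriction and by composition with $a_i\to a_l$.
\end{proof}

We count books by attaching a statistic to each page. A page is \emph{full} if it has all verticals and \emph{empty} if it has none. Let $d$ be the largest level at which the top row receives an arrow from the bottom row. Let $k$ be the number of stationary $a_i$ with $i\le d$, and let $e$ be the number of levels greater than $d$. For an empty page we take $k=0$ and $e=|I|$. By \eqref{eq:lift} and composition, no non-identity arrow enters an $a_j$ with $j>d$. Hence $a_d$ and the elements above it are stationary, and there are $k+e$ stationary elements in all. The page is empty exactly when $k=0$.

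\begin{defn}
The \emph{profile} of a page is the symbol $\langle k\rangle$ if the page is full, and $[k,e]$ otherwise. The page on the empty interval has profile $\langle0\rangle$. Let $\mathcal A$ be the free abelian group on these symbols. We give it the product with unit $\langle0\rangle$ in which
\[
\langle k\rangle\langle k'\rangle=\langle k+k'\rangle,\qquad
\langle k\rangle[k',e]=[k+k',e],\qquad
[k,e][0,e']=[k,e+e'],
\]
and all other products of symbols vanish. Define linear operators on $\mathcal A$ by
\begin{align*}
\sU\langle k\rangle&=\sum_{i=1}^{k+1}\langle i\rangle+\delta_{k,0}[0,1],
&\sU^\circ\langle k\rangle&=\langle k+1\rangle,\\
\sU[k,e]&=\sum_{j=0}^{e}\sum_{i=1}^{k+j+1}[i,e-j]+\delta_{k,0}[0,e+1],
&\sU^\circ[k,e]&=\sum_{j=0}^{e}[k+j+1,e-j].
\end{align*}
\end{defn}

On full pages, the product and $\sU$ reduce to the recursion used by Ch\^atel--Pons \cite{CP} to count the elements below a given element of the Tamari lattice.

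Call a page on $[0,m]$ \emph{short} if $c_0\to a_0$ and no non-identity arrow leaves $a_0$. Every book has \emph{type} $0$. It has type $1$ if its second page is short, and type $2$ if both pages are short. For $m\ge0$, let $B^{(\eps)}_m\in\mathcal A\otimes\mathcal A$ be the sum, over the books of type $\eps$ on $[0,m]$, of the tensor product of the two profiles. Put $B^{(\eps)}_{-1}=\langle0\rangle\otimes\langle0\rangle$ and $B_m=B_m^{(0)}$.

\begin{prop}\label{prop:books}
Let $\sU^{(0)}=\sU\otimes\sU$, $\sU^{(1)}=\sU\otimes\sU^\circ$ and $\sU^{(2)}=\sU^\circ\otimes\sU^\circ$. For $m\ge0$,
\[
B^{(\eps)}_m=\sum_{h=0}^{m}\sU^{(\eps)}(B_{h-1})\cdot B_{m-h-1}.
\]
\end{prop}

\begin{proof}
Let $h$ be largest with $c_0\to c_h$. By transitivity, no arrow of the bottom row goes from $[0,h]$ to $[h+1,m]$. An arrow from level $i$ to level $j$ restricts to $c_i\to c_j$, so the same is true of all arrows. Each page is thus the disjoint union of a page on $[0,h]$ and a page on $[h+1,m]$.

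Conversely, take two such pages. The restrictions of arrows of the second to levels at most $h$ are identities if it is empty. Otherwise they include all verticals on $[0,h]$, and no other non-identity arrows. So the union is a page exactly when the first is full or the second is empty. The product of $\mathcal A$ records this condition together with the resulting profile.

It remains to count the books on $[0,h]$ with $c_0\to c_h$. Such a book is obtained from an arbitrary book on $[1,h]$ by extending each page, independently, to level $0$. By restriction, the new arrows into the top row are $c_0\to a_i$ for $i\le d_0$ and $a_0\to a_i$ for $i\le\rho$, for some $d_0$ and $\rho$.

If the vertical at level $0$ is absent, then the old page must be empty, and $\rho=0$ by \eqref{eq:lift}. This gives the terms with $\delta_{k,0}$. If the vertical is present, then the restriction axiom and \eqref{eq:lift} hold. Transitivity says that $d_0\ge d$, that $\rho\le d_0$, and that $\rho=0$ or $a_\rho$ is stationary in the old page. (Here we read $d=0$ if the old page is empty.) Write $d_0=d+j$ with $0\le j\le e$. There are then $k+j+1$ choices of $\rho$, and they give the new $k$ each of the values $1,\dots,k+j+1$. The new $e$ is $e-j$, and the new page is full if and only if the old one is. This is the operator $\sU$. Keeping only the terms with a vertical at level $0$ and $\rho=0$ gives $\sU^\circ$.
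\end{proof}

The types account for the other two families. Say that a transfer system for $D_{2^{n+1}}$ has type $\eps$ if its two ladders satisfy the conditions at level $0$ which define a book of type $\eps$.

\begin{lemma}\label{lem:types}
The transfer systems for $SD_{2^{n+1}}$ ($n\ge3$) and for $Q_{2^{n+1}}$ ($n\ge2$) correspond bijectively to the transfer systems for $D_{2^{n+1}}$ of type $1$ and of type $2$, respectively.
\end{lemma}

\begin{proof}
All three groups have the same quotient by $c_1$. Their subgroups of positive level therefore correspond, compatibly with conjugation. The quaternion group has no outer subgroup of level $0$. In the semidihedral group these subgroups are the $\langle\sigma^j\tau\rangle$ with $j$ even, and they form one conjugacy class.

So both lattices arise from the dihedral one by deleting one or both classes of outer subgroups of level $0$. What remains is closed under intersection, and has the same conjugacy classes of comparable pairs. A dihedral transfer system thus induces one on the smaller lattice. In the other direction, add the arrow $1\to X$ for each deleted $X$, and nothing else. A restriction along such an $X$ is an identity or $1\to X$, so we obtain a transfer system of the required type. These constructions are mutually inverse.
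\end{proof}

Let $\Delta_n^{(\eps)}(x,y)$ be the sum of $x^ky^{k'}$ over the transfer systems of type $\eps$ for $D_{2^{n+1}}$. Here $k$ and $k'$ are the numbers of stationary members of $a_0<\dots<a_n$ and of $a'_0<\dots<a'_n$. Put $\Delta_n=\Delta_n^{(0)}$ and $\Delta_{-1}=1$. We need the linear operators
\begin{align*}
\sV^{(0)}(x^ky^{k'})&=(x+\dots+x^{k+1})(y+\dots+y^{k'+1}),\\
\sV^{(1)}(x^ky^{k'})&=(x+\dots+x^{k+1})\,y^{k'+1},\qquad
\sV^{(2)}(x^ky^{k'})=x^{k+1}y^{k'+1}.
\end{align*}
We also need two linear maps $\phi,\omega$ from $\mathcal A$ to polynomials in one variable $z$. They are given by $\phi\langle k\rangle=z^k$ and by $\omega[k,e]=z^{k+e}$ for $e\ge1$, and they vanish on all other symbols. Thus $\phi$ selects the full pages, and $\omega$ selects the pages with no non-identity arrow into the last top element. In a tensor product, $z$ becomes $x$ in the first factor and $y$ in the second.

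\begin{theorem}\label{thm:maxclass}
For $\eps=0$ and $n\ge0$, and for $\eps\in\{1,2\}$ and $n\ge2$, we have
\begin{align*}
\Delta^{(\eps)}_n={}&\sV^{(\eps)}\Delta_{n-1}
+\sum_{b=1}^{n}(\phi\otimes\phi)\bigl(B^{(\eps)}_{b-1}\bigr)\,\sV^{(0)}\Delta_{n-b-1}\\
&+y\,(\omega\otimes\phi)B^{(\eps)}_{n-1}+x\,(\phi\otimes\omega)B^{(\eps)}_{n-1}
+(\omega\otimes\omega)B^{(\eps)}_n.
\end{align*}
\end{theorem}

\begin{proof}
For $n=0$ both sides equal $2xy$. For $n\ge1$, the normal subgroups are $c_0,\dots,c_n$, $a_{n-1}$, $a'_{n-1}$ and $G$. We show that the terms count the systems with these pivots, in this order.

For the pivot $c_0$, Proposition~\ref{prop:cone} gives one choice of $\rho$ for each of the two ladders, and the type prescribes $\rho=0$ for $\eps$ of them. This gives the first term.

For the pivot $c_b$ with $b\ge1$, Proposition~\ref{prop:spine} and Lemma~\ref{lem:book} give a book on $[0,b-1]$ with both pages full, and a system for $G/c_b$ with trivial pivot. No arrow joins the two parts, so their stationary elements add.

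For the pivot $a_{n-1}$, the part $\RR_2$ in Theorem~\ref{thm:split} is the single arrow $a_{n-1}\to G$. Its other non-identity restrictions are $c_{n-1}\to c_n$ and the verticals at the conjugates of $a'_0,\dots,a'_{n-1}$. By Lemmas~\ref{lem:tip} and~\ref{lem:book}, the part $\RR_1$ is a book on $[0,n-1]$ whose second page is full and whose first page has no non-identity arrow into $a_{n-1}$. On the first ladder, $G$ replaces $a_{n-1}$ as a stationary element. On the second, it is an additional one. This gives $y\,(\omega\otimes\phi)B^{(\eps)}_{n-1}$, and the pivot $a'_{n-1}$ is symmetric.

A system with pivot $G$ is a book on $[0,n-1]$, extended to $c_n$ as in Lemma~\ref{lem:tip}. This is the same as a book on $[0,n]$ in which neither top element of level $n$ receives a non-identity arrow, and it gives the last term.

When $n\ge2$ and the pivot is nontrivial, every arrow at an outer subgroup of level $0$ lies within the book. So in these cases the system has type $\eps$ exactly when the book does.
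\end{proof}

\begin{corollary}
Up to homotopy, the numbers of $N_\infty$ operads for $D_{2^{n+1}}$, $SD_{2^{n+1}}$ and $Q_{2^{n+1}}$ are $\Delta_n^{(0)}(1,1)$, $\Delta_n^{(1)}(1,1)$ and $\Delta_n^{(2)}(1,1)$.
\end{corollary}

As $B_n^{(\eps)}$ has $O(n^4)$ terms, these numbers too are obtained with polynomially many arithmetic operations.

\begin{computation}
Table~\ref{tab:maxclass} lists the contributions of the pivots for the groups of order $8$ and $16$. The total for $Q_8$ agrees with the count in \cite{rubin}.
\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$G$&$c_0$&$c_1$&$c_2$&$c_3$&$a_{n-1}$ or $a'_{n-1}$&$G$&$|\Tr(G)|$\\\hline
$D_8$&143&8&5&&12&126&294\\
$Q_8$&19&8&2&&4&35&68\\
$D_{16}$&3246&143&40&43&138&2918&6528\\
$SD_{16}$&970&143&24&20&69&1276&2502\\
$Q_{16}$&294&143&16&11&36&590&1090\\\hline
\end{tabular}
\vspace{3mm}
\caption{Transfer systems sorted by pivot, from Theorem~\ref{thm:maxclass}.}\label{tab:maxclass}
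\end{table}
\end{computation}

\section{Factorial and exponential growth}\label{sec:growth}

We now fix $p$ and estimate $\alpha_n=A_n(1,1)=|\Tr(C_{p^n}\times C_p)|$. Both bounds are governed by
\[
\psi(\theta)=\bigl(e^{-2\theta}(1-e^{-\theta})\bigr)^{1/q}
\qquad\text{and}\qquad
\beta=\frac{\Gamma(1+3/q)}{\Gamma(1+1/q)\,\Gamma(1+2/q)}.
\]
The substitution $z=e^{-\theta}$ turns the integral of $\psi$ into a Beta integral, giving
\[
J:=\int_0^\infty\psi(\theta)\,d\theta=\frac{q}{2\beta}.
\]

For the upper bound we will merge the two statistics into one by a rearrangement. This leads to the following sum, which we estimate by the usual exponential tilting. Write $z_+=\max(z,0)$.

\begin{lemma}\label{lem:Y}
Let $Y_M=\sum\prod_{s=1}^M(s-v_s/2)_+^q$, where the sum runs over the integer sequences $0\le v_1\le\dots\le v_M$. Then
\[
Y_M\le e^{-qM}\bigl(\beta(M+1)\bigr)^{q(M+1)}.
\]
\end{lemma}

\begin{proof}
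Define $\theta_1>\dots>\theta_{M+1}=0$ by $\int_{\theta_s}^\infty\psi=sJ/(M+1)$, and put $\delta_s=\theta_s-\theta_{s+1}$. Applying $z_+\le\kappa e^{z/\kappa-1}$ with $\kappa=q/(2\delta_s)$ gives
\[
(s-v_s/2)_+^q\le\Bigl(\frac{q}{2e\delta_s}\Bigr)^qe^{\delta_s(2s-v_s)}.
\]
Set $v_0=0$. Summation by parts gives $\sum_s\delta_s(2s-v_s)=\sum_s\theta_s\bigl(2-(v_s-v_{s-1})\bigr)$. We sum freely over the increments $v_s-v_{s-1}\ge0$ and obtain
\[
Y_M\le\prod_{s=1}^M\Bigl(\frac{q}{2e\delta_s}\Bigr)^q\frac{e^{2\theta_s}}{1-e^{-\theta_s}}
=\prod_{s=1}^M\Bigl(\frac{q}{2e\,\delta_s\psi(\theta_s)}\Bigr)^q.
\]
On $[\theta_{s+1},\theta_s]$ we have $\psi\le\psi(\theta_s)e^{2\delta_s/q}$, and so $J/(M+1)\le\delta_s\psi(\theta_s)e^{2\delta_s/q}$. Therefore
\[
Y_M\le\bigl(\beta(M+1)/e\bigr)^{qM}e^{2\theta_1}.
\]
Finally, $\psi(\theta)\le e^{-2\theta/q}$ gives $J/(M+1)\le\frac q2e^{-2\theta_1/q}$, that is, $e^{2\theta_1}\le(\beta(M+1))^q$.
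\end{proof}

When $\sL$ is applied to $x^ky^\ell$, we say that the monomial $x^{k+1-j}y^{\ell+1}$ of the result is reached by the \emph{jump} $j$, where $0\le j\le k$. We call $(k+1)^q$ the \emph{factor} of this step. We use the same words for $\sR$, with $k$ and $\ell$ exchanged.

\begin{prop}\label{prop:upper}
We have $\alpha_n\le(n!)^q(2\beta^q)^ne^{o(n)}$.
\end{prop}

\begin{proof}
Put $m=n+1$. Substitute \eqref{eq:E} and the equations of Theorem~\ref{thm:abelian} into themselves repeatedly, and select one monomial at each application of $\sL$ or $\sR$. This writes $\alpha_n$ as a sum of terms.

Each term has the shape of a binary tree. An application of $\sL$ or $\sR$ is a node, called a \emph{step}. Its left subtree is the argument of the operator, and its right subtree is the expansion of the accompanying $F(x,1)$ or $E(1,y)$. There are $m$ steps. There is at most one further node, coming from $(F-1)(E-1)$, and both of its subtrees are non-empty. Number the steps $1,\dots,m$ in the order left subtree, node, right subtree. A term is determined by its tree (with the further node marked), its word in $\{\sL,\sR\}^m$, and its jumps. Its value is at most $q$ times the product of its factors.

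Let $u_s$ be the sum of the jumps of the steps before $s$ which have the same letter as $s$. We claim that
\begin{equation}\label{eq:factor}
u_s<s,\quad\text{and the factor of step $s$ is at most }(s-u_s)^q.
\end{equation}
Suppose that the letter is $\sL$. Define the \emph{excess} of a set of steps to be its size minus the sum of the jumps of its $\sL$-steps. By induction, the excess of a subtree is at least the $x$-degree of the monomial it produces. The same holds for a step together with its argument. In particular, these excesses are nonnegative. The steps before $s$ are partitioned into the argument of $s$ and other sets of these two kinds. So if the argument has $x$-degree $k$, then $0\le k\le(s-1)-u_s$. This proves \eqref{eq:factor}, and the case of $\sR$ is symmetric.

We first sum over the trees. Put $w=\lceil\sqrt n\,\rceil$, and bound each factor by $(s+w-u_s)^q$. A step with empty argument has factor $1$, so at such a step this bound may be divided by $w$. The binary trees with $m$ nodes, $b$ of which have empty left subtree, are counted by the Narayana number $\frac1m\binom mb\binom m{b-1}\le\binom mb^2$. Allowing for the marked node, the trees contribute at most
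\[
(m+2)\sum_b\binom{m+1}{b}^2w^{-b}\le(m+2)\bigl(1+w^{-1/2}\bigr)^{2m+2}=e^{o(n)}.
\]
The sequence $(u_s)$ determines every jump except the last one of each letter, and each jump is less than $m$. Hence
\[
\alpha_n\le e^{o(n)}\sum_{\text{words}}\ \sum_{(u_s)}\ \prod_{s=1}^m(s+w-u_s)^q,
\]
where $0\le u_s<s$ and $(u_s)$ is weakly increasing along each letter.

Fix a word. Put $\tilde v_s=2u_s$ at the $\sL$-steps and $\tilde v_s=2u_s+1$ at the $\sR$-steps. Let $v_1\le\dots\le v_m$ be the increasing rearrangement of $(\tilde v_s)$. Its even and odd entries recover $(u_s)$. Moreover,
\[
\prod_s(s+w-u_s)\le\prod_s(s+w+1-\tilde v_s/2)\le\prod_s(s+w+1-v_s/2).
\]
The second inequality follows by sorting with transpositions. Indeed, if $z'<z<a<a'$, then all four differences in
\[
(a-z')(a'-z)-(a-z)(a'-z')=(a'-a)(z-z')
\]
on the left are positive, and so is the right side. Placing $w+1$ zeros in front of $(v_s)$ now shows that the inner sum is at most $Y_{m+w+1}$. There are $2^m$ words, and Lemma~\ref{lem:Y} with Stirling's formula completes the proof.
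\end{proof}

For the lower bound we keep the two statistics close together and steer them along the curve suggested by Lemma~\ref{lem:Y}.

\begin{prop}\label{prop:lower}
We have $\alpha_n\ge(n!)^q(2\beta^q)^ne^{-o(n)}$.
\end{prop}

\begin{proof}
For $0<\xi<1$, define $\theta=\theta(\xi)$ by $\int_\theta^\infty\psi=\xi J$, and put
\[
\kappa=\beta\psi(\theta),\qquad\mu=\frac1{e^\theta-1}.
\]
We have $\theta'=-q/(2\kappa)$ and $\psi'(\theta)/\psi(\theta)=(\mu-2)/q$, so $\kappa'=1-\mu/2$. Both $\kappa$ and $\kappa\theta$ tend to $0$ at either end of $(0,1)$. In particular $\mu$ is integrable, and $\frac12\int_0^\xi\mu=\xi-\kappa(\xi)$.

Let $\eta(z)=(1+z)\log(1+z)-z\log z$, which is concave. Since $\eta(\mu)=\mu\theta-\log(1-e^{-\theta})$, we have $\eta(\mu)+q\log\kappa=q\log\beta-2\kappa'\theta$. Both $\eta(\mu)$ and $\log\kappa$ are integrable, and integration by parts gives
\begin{equation}\label{eq:action}
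\int_0^1\bigl(\eta(\mu)+q\log\kappa\bigr)\,d\xi=q\log\beta+2\int_0^1\kappa\theta'\,d\xi=q\log\beta-q.
\end{equation}

By Theorem~\ref{thm:abelian}, $\alpha_n$ is at least the value of $(\sL+\sR)^{n+1}1$ at $x=y=1$. This is a sum over sequences of $n+1$ steps with their jumps, and we keep only some of them. Fix $\eps>0$ and an integer $m\ge2/\eps$. Put
\[
h=\Bigl\lfloor\frac n{2m(1+\eps)}\Bigr\rfloor,\qquad H=2mh,\qquad w=n+1-H\ge\eps H,\qquad
\mu_i=m\int_{(i-1)/m}^{i/m}\mu.
\]
Begin with $w$ steps $\sL$ with jump $0$. Their factors multiply to $(w!)^q$, and they lead to $k=\ell=w$. Then perform $m$ rounds. Round $i$ consists of $h$ steps $\sL$ and $h$ steps $\sR$ in any order, and the jumps of each letter add up to $g_i=\lfloor h\mu_i\rfloor$.

After round $i$ we have $k=\ell\ge w+H\kappa(i/m)$. Each exponent rises by at most one in a step, and $2h\le\eps H/2$. So throughout round $i$ both exponents are at least $H(\kappa(i/m)+\eps/2)$. This is positive, so all the jumps are allowed, and its $q$-th power is a lower bound for each factor. The number of ways to perform round $i$ is
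\[
\binom{2h}h\binom{g_i+h-1}{g_i}^2=\exp\bigl(2h(\log2+\eta(\mu_i))+o(n)\bigr).
\]
By concavity, $\frac1m\sum_i\eta(\mu_i)\ge\int_0^1\eta(\mu)$. Also $\log w!+H\log H=n\log n+c(\eps)n+o(n)$, where $c(\eps)\to0$ as $\eps\to0$. Altogether, $\liminf_n\frac1n(\log\alpha_n-qn\log n)$ is at least
\[
q\,c(\eps)+\frac1{1+\eps}\Bigl(\log2+\int_0^1\eta(\mu)+\frac qm\sum_{i=1}^m\log\bigl(\kappa(i/m)+\eps/2\bigr)\Bigr).
\]
Let $m\to\infty$, use $\log(\kappa+\eps/2)\ge\log\kappa$, and let $\eps\to0$. By \eqref{eq:action} the lower limit is at least $\log(2\beta^q)-q$, and Stirling's formula gives the claim.
\end{proof}

\begin{theorem}\label{thm:growth}
Fix a prime $p$, and let $G_n$ be $C_{p^n}\times C_p$ or $M_{p^{n+1}}$. Then
\[
\lim_{n\to\infty}\left(\frac{|\Tr(G_n)|}{(n!)^{p-1}}\right)^{1/n}
=2\left(\frac{\Gamma(1+3/q)}{\Gamma(1+1/q)\,\Gamma(1+2/q)}\right)^{q}.
\]
\end{theorem}

\begin{proof}
The abelian case is Propositions~\ref{prop:upper} and~\ref{prop:lower}. For the modular case, note that $\alpha_{n-1}\le\widetilde A_n(1,1)\le\alpha_n$. The first inequality comes from the term $\sL_0A_{n-1}$ in Theorem~\ref{thm:modular}, and the second holds by definition.
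\end{proof}

The groups of maximal class have far fewer transfer systems.

\begin{prop}
For $n\ge3$,
\[
\mathrm{Cat}(n)\le|\Tr(D_{2^n})|\le|\Tr(Q_{2^{n+1}})|\le|\Tr(SD_{2^{n+1}})|\le|\Tr(D_{2^{n+1}})|\le256^{n+1},
\]
where $\mathrm{Cat}(n)$ is the $n$-th Catalan number.
\end{prop}

\begin{proof}
Any transfer system on the chain of subgroups of $C$ is also one for $G$, so the first inequality follows from \cite{bbr}. The second comes from the first term in Theorem~\ref{thm:maxclass}, and the next two from Lemma~\ref{lem:types}.

For the last, a dihedral transfer system is determined by its two ladders. Each of the three rows carries one of $\mathrm{Cat}(n+1)\le4^{n+1}$ transfer systems. Fix the rows, and consider a ladder whose verticals are at the levels $i<v$. Only these $c_i$ have arrows to the top row. For $i<v$, let $r(i)$ and $d(i)$ be largest with $c_i\to c_{r(i)}$ and $c_i\to a_{d(i)}$. If $r(i)<v$, then $d(i)=r(i)$. Along the remaining $i$, the numbers $d(i)$ decrease weakly and lie in $[v-1,n]$, which leaves at most $\binom{n+1}v$ possibilities. Summing over $v$ gives at most $2^{n+1}$ possibilities for each ladder.
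\end{proof}

\begin{remark}
The interlacing shows that if one of the three sequences has an exponential growth rate, then they all have the same one. We have not proved that this rate exists, nor found its value. It would also be interesting to identify the subexponential factor in Theorem~\ref{thm:growth}.
\end{remark}

\end{document}
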